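\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\SYT}{\mathrm{SYT}}
\newcommand{\symm}{\mathfrak{S}}
\newcommand{\col}{\mathfrak{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}

\begin{document}

\title[Polytabloid positivity beyond two rows]
{Polytabloids expand positively into Kazhdan--Lusztig bases, and into
$\mathfrak{sl}_3$-webs for shapes avoiding $(6,4,4)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every partition $\lambda$, the transition matrix from the polytabloid basis to the
Kazhdan--Lusztig basis of the Hecke algebra Specht module $S^{\lambda}$ has entries in $\NN[q]$.
When $\lambda$ has at most three rows, we prove that the same holds for the
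$\mathfrak{sl}_3$-web basis if and only if $\lambda$ does not contain $(6,4,4)$.
Both results extend the two-row theorems of Rhoades and of Heard and Kujawa.
\end{abstract}

\maketitle

\section{Main}
\label{Main}

Rhoades \cite{Rh} proved that the standard polytabloids of shape $(n,n)$ are nonnegative
combinations of noncrossing matchings. He asked what happens for other shapes when matchings are
replaced by the Kazhdan--Lusztig basis or by $\mathfrak{sl}_3$-webs. This note answers the first
question for all shapes, and the Hecke algebra form of the second for all shapes with three rows.

We work over $\ZZ[q^{\pm 1}]$ and abbreviate $t := -q$. The Hecke algebra $\HH_m$ of $\symm_m$ has
standard basis $\{H_x\}$ and generators $H_1, \dots, H_{m-1}$ with $(H_i - q)(H_i + q^{-1}) = 0$.
Put $E_i := H_i - q$. The {\em bar involution} of $\HH_m$ inverts $q$ and fixes every $E_i$.

Let $\lambda \vdash m$. We record the tabloid of a $\lambda$-tableau $T$ by the word $u_T$ whose
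$i^{th}$ letter is the row containing $i$. Let $M^{\lambda}$ be the free module on these words.
The element $E_i$ acts on positions $i$ and $i+1$ by
\begin{equation}
\label{action}
aa \mapsto 0, \qquad ba \mapsto ab + t \, ba, \qquad ab \mapsto t^{-1} ab + ba \qquad (a < b).
\end{equation}
Write $u' \leq u$ if, for every $a$, each prefix of $u'$ has at most as many letters $\leq a$ as the
corresponding prefix of $u$. For $R, S \in \SYT(\lambda)$, write $R \leq S$ if $u_R \leq u_S$.
This is dominance order. Its least element $T_0$ is filled with $1, 2, \dots, m$ down successive columns.

Let $\col$ be the column stabilizer of $T_0$. If $T$ is a $\lambda$-tableau with increasing columns,
define $\sigma_T \in \symm_m$ by $\sigma_T(T_0) = T$ and set
\begin{equation}
\label{polytabloid}
v_{T_0} := \sum_{\tau \in \col} t^{\ell(\tau)} u_{\tau(T_0)}, \qquad v_T := H_{\sigma_T} v_{T_0}.
\end{equation}
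The $v_T$ with $T$ standard form the {\em polytabloid basis} of the Specht module
$S^{\lambda} := \HH_m v_{T_0}$. At $q = 1$ they are the usual polytabloids.

The module $M^{\lambda}$ has a compatible bar involution fixing the weakly decreasing word
$u_{\min}$. It sends each word to itself plus a combination of lower words. For every word $u$ there is
a unique bar-invariant vector $c_u$ congruent to $u$ modulo the $q\ZZ[q]$-span of all words, and $c_u$
involves only words $\leq u$ \cite{D, KL}. The vectors $c_S := c_{u_S}$ for $S \in \SYT(\lambda)$ form the
{\em Kazhdan--Lusztig (KL) basis} of $S^{\lambda}$. We recall in Section~\ref{ProofKL} why this is the
basis of a left cell.

An {\em $\mathfrak{sl}_3$-web} of order $n$ is an oriented graph in the upper half-plane with univalent
sources at the points $1, \dots, 3n$ of the horizontal axis, whose other vertices are trivalent sources
or sinks \cite{Ku}. Tymoczko \cite{Ty} attaches a web $W_S$ to $S \in \SYT(n,n,n)$ as follows.
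Match the $1$s of $u_S$ with the $2$s like parentheses, and join the pairs by semicircles, called
{\em first arcs}. Join the $2$s to the $3$s by {\em second arcs} in the same way. Orient each arc toward
its $2$. At each $2$, lift the common endpoint of the two arcs slightly and join it to the axis by a
short edge. Finally, replace each crossing by a sink and a source joined by a short edge.

A {\em coloring} $f$ of a web is a proper coloring of its edges by $1, 2, 3$. The colors along the axis
form a word $\partial f$. For $a < b$, the edges colored $a$ or $b$ form disjoint {\em $ab$-curves}, which
we traverse so that the edges colored $a$ are followed from source to sink. Let $\delta_{ab}(f)$ be the
number of these curves that join two points of the axis from right to left, plus the number of
counterclockwise closed curves, minus the number of clockwise closed curves. The vector of a web $W$ is
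\begin{equation}
\label{statesum}
w_W := \sum_f t^{\delta(f)} \, \partial f, \qquad
\delta := \delta_{12} + \delta_{13} + \delta_{23}.
\end{equation}
This is the standard state sum \cite{KK, MOY}, written in terms of two-colored curves.
We put $w_S := w_{W_S}$.

Now let $\lambda$ be any partition with at most three rows. Put $n := \lambda_1$ and let $z$ be the word
$2^{n - \lambda_2} 3^{n - \lambda_3}$. For $S \in \SYT(\lambda)$, let $\hat S \in \SYT(n,n,n)$ have word
$u_S z$. Let $\pi : M^{(n,n,n)} \to M^{\lambda}$ be the $\HH_m$-linear map which sends $uz$ to $u$ and
kills the words not ending in $z$. The vectors
\begin{equation}
w_S := \pi(w_{\hat S}) \qquad (S \in \SYT(\lambda))
\end{equation}
form the {\em web basis} of $S^{\lambda}$ (see Lemma~\ref{triangular}). The suffix $z$ plays the role of
Kuperberg's clasp. When $\lambda_3 = 0$ this is the basis of noncrossing matchings, with a factor
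$12 + t \, 21$ for each matched pair, and the following is known.

\begin{theorem} (Rhoades \cite{Rh} for $\lambda = (n,n)$ and $q = 1$; Heard--Kujawa \cite{HK})
\label{tworow}
If $\lambda$ has at most two rows, the transition matrix from the polytabloid basis to the web basis
has entries in $\NN[q]$.
\end{theorem}

In the setting of \cite{Rh}, this was conjectured by Russell and Tymoczko \cite{RT}. Im and Zhu \cite{IZ}
found the support of that matrix, and Hwang, Jang, and Oh \cite{HJO} gave a rule for its entries.
Each of our two theorems contains Theorem~\ref{tworow}.

\begin{theorem}
\label{kl}
Let $\lambda$ be any partition and let $T$ be a $\lambda$-tableau with increasing columns. Then
\begin{equation}
v_T = \sum_{S \in \SYT(\lambda)} a_{TS} \, c_S \qquad \text{with } a_{TS} \in \NN[q].
\end{equation}
If $T$ is standard, then $v_T \in c_T + \sum_{S < T} q\NN[q] \, c_S$.
\end{theorem}

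\begin{theorem}
\label{web}
Let $\lambda$ have at most three rows, and write $v_T = \sum_S b_{TS} \, w_S$ for $T \in \SYT(\lambda)$.
\begin{enumerate}
\item If $\lambda$ does not contain $(6,4,4)$, that is, if $\lambda_3 \leq 3$ or $\lambda_1 \leq 5$, then
$w_S = c_S$ for all $S$. In particular, every $b_{TS}$ lies in $\NN[q]$.
\item If $\lambda$ contains $(6,4,4)$, then the web and KL bases differ, and some $b_{TS}$ has a negative
constant term.
\end{enumerate}
\end{theorem}

These results relate to earlier work as follows.
\begin{itemize}
\item It is stated in \cite{Rh}, with a reference to \cite{GM}, and again in \cite{HK}, that positivity
in the KL basis fails for general shapes. Both papers ask when it holds. By Theorem~\ref{kl} it always
holds, in the normalization for which the KL basis of shape $(n,n)$ is the web basis. Negative entries
do appear, already for $(2,2)$, if one inverts the matrix or multiplies $c_S$ by the sign of $\sigma_S$.
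Theorem~\ref{kl} is a short deduction from the known positivity of parabolic KL polynomials.
Unitriangularity is due to \cite{GM, MP, N}, and closely related formulas for the entries appear in
\cite{B, MP}. Spink and Tewari \cite{ST} prove an analogous positivity statement for Joseph polynomials.
\item Most of our work goes into Theorem~\ref{web}. Khovanov and Kuperberg \cite{KK} found that the basis
webs with at most twelve boundary points are dual canonical, with one exception up to rotation. Our
obstruction of shape $(6,4,4)$ is built from that exception. Housley, Russell, and Tymoczko \cite{HRT}
showed that the web and KL bases of shape $(n,n,n)$ differ for $n \geq 6$, and Robert \cite{Ro} gave a
criterion for an individual web to be dual canonical. Unitriangularity of $(b_{TS})$ for rectangles at
$q = 1$ is due to \cite{RT2}. The main new point is the case $\lambda_3 \leq 3$, in which the first two
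rows are arbitrary.
\item At $q = 1$, Theorem~\ref{web}(1) gives nonnegative integer entries for every three-row shape not
containing $(6,4,4)$. A negative coefficient need not survive this specialization, and we do not
determine which larger shapes have a nonnegative matrix at $q = 1$.
\end{itemize}

To prove Theorem~\ref{web}, we encode a coloring of $W_{\hat S}$ by at most $\lambda_3$ nonintersecting
paths. Each path raises $\delta$, and only closed $12$-curves can lower it. We show that paths confined to
three zigzag strands of the web cannot create enough closed curves to compensate.

\section{Proof of Theorem~\ref{kl}}
\label{ProofKL}

Let $C_x$ be the bar-invariant element of $\HH_m$ in $H_x + \sum_{y < x} q\ZZ[q] H_y$, and define
$h_{y,x}$ by $C_x = \sum_y (-1)^{\ell(x) - \ell(y)} h_{y,x} H_y$. Let $\omega$ be the longest permutation.
We use four known facts.
\begin{enumerate}
\item[(K1)] If $s_i x < x$, then $E_i C_x = (t + t^{-1}) C_x$. Otherwise $E_i C_x$ is an integer
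combination of the $C_y$ \cite[\S 2.3]{KL}.
\item[(K2)] A left cell consists of the permutations with a given Robinson--Schensted recording tableau.
Matching permutations with equal insertion tableaux gives an isomorphism between any two left cell
modules of the same shape \cite[\S\S 4--5]{KL}.
\item[(K3)] We have $H_x = \sum_y h_{\omega x, \omega y} C_y$ \cite[Thm.~3.1]{KL}.
\item[(K4)] If $x$ and $y$ are the shortest elements of $x\col$ and $y\col$, then the parabolic KL
polynomial $\sum_{\tau \in \col} (-q)^{\ell(\tau)} h_{x\tau, y}$ lies in $\NN[q]$ \cite{KT, LW}.
\end{enumerate}

For a word $u$, let $x_u$ be the permutation listing the rows of its tabloid from bottom to top, each in
increasing order. These are the shortest coset representatives for the stabilizer of $u_{\min}$.
The map $H \mapsto H u_{\min}$ sends $C_{x_u}$ to $c_u$ and kills all other $C_x$. The row reading words
$x_{u_S}$ of the standard tableaux form a left cell. This cell contains the longest of the $x_u$, so it lies
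below every $x_u$ in the left preorder. Hence the $c_S$ span a submodule of $M^{\lambda}$, which is the
module of this cell.

By (K1), we have $E_i c_{T_0} = (t + t^{-1}) c_{T_0}$ whenever $s_i \in \col$. By \eqref{action}, every word in
such a vector has distinct letters along each column of $T_0$, and so has the form $u_{\tau(T_0)}$ with
$\tau \in \col$. The same relations determine the ratios of the coefficients. Thus $c_{T_0} = v_{T_0}$.

Let $y_0$ be the longest element of $\col$. For $T$ with increasing columns, $y_T := \sigma_T y_0$ is the
column reading word of $T$. The $C_{y_T}$ form a basis of $\HH_m C_{y_0}$, and the $y_T$ are exactly the
elements below $y_0$ in the left preorder \cite[Lem.~2.8]{G}. The $y_S$ with $S$ standard form the left
cell of $y_0$, and $y_S$ has insertion tableau $S$. By (K2), there is a module map
$\HH_m C_{y_0} \to M^{\lambda}$ which sends $C_{y_S}$ to $c_S$ for standard $S$ and kills the other basis
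elements. It sends
\begin{equation}
\label{lift}
H_{\sigma_T} C_{y_0} = \sum_{\tau \in \col} (-q)^{\ell(\tau)} H_{y_T \tau}
\end{equation}
to $v_T$. Now (K3) gives
\begin{equation}
a_{TS} = \sum_{\tau \in \col} (-q)^{\ell(\tau)} \, h_{\omega y_T \tau, \, \omega y_S}.
\end{equation}
Since $y_T$ and $y_S$ are longest in their cosets, $\omega y_T$ and $\omega y_S$ are shortest in theirs.
So $a_{TS} \in \NN[q]$ by (K4).

Finally, \eqref{lift} lies in $C_{y_T} + \sum_{y < y_T} q\ZZ[q] \, C_y$. For standard tableaux, the Bruhat
relation $y_S \leq y_T$ is equivalent to $S \leq T$. This proves the last assertion, and shows that the
$c_S$ span $S^{\lambda}$. \qed

\section{Proof of Theorem~\ref{web}}
\label{ProofWeb}

In the first four lemmas, $S \in \SYT(n,n,n)$ and $W = W_S$. Let $f_0$ be the coloring which is $1$ on the
pieces of first arcs, $3$ on the pieces of second arcs, and $2$ on the short edges. Call an edge
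{\em heavy} if $f_0$ colors it $3$, and {\em light} otherwise.

Give $W$ a second orientation by reversing its light edges. The words {\em tail}, {\em head}, and
{\em directed} will refer to this orientation. Each sink becomes a {\em split}, with a heavy edge coming in
and two light edges going out. Each trivalent source becomes a {\em merge}, with two light edges coming in
and a heavy edge going out. After tilting the short edges, every edge is the graph of a function and is
directed from right to left. At each trivalent vertex, one light edge is then {\em upper} and the other is
{\em lower}. We call a light edge
\begin{itemize}
\item a {\em rung} if it is lower at its tail,
\item a {\em link} if it is upper at its tail and lower at its head, and
\item {\em terminal} if it is upper at its tail, and is either upper at its head or ends on the axis.
\end{itemize}

\begin{lemma}
\label{edges}
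No light edge is lower at both ends. Moreover, the lower side of any terminal edge can be joined to the
axis by a curve which meets $W$ only by crossing other terminal edges.
\end{lemma}

\begin{proof}
Let $\alpha = (i,j)$ be a first arc. Call a second arc $(k,l)$ {\em descending} if $i < k < j < l$ and
{\em ascending} if $k < i < l < j$. At a descending crossing the split lies above the merge. So the short
edge is lower at its tail and upper at its head, the piece of $\alpha$ on the left is upper at its tail,
and the piece on the right is lower at its head. At an ascending crossing, upper and lower are exchanged.
The rightmost piece of $\alpha$ is upper at its tail.

Second arcs do not cross each other, so every ascending arc lies entirely to the left of every descending
arc. Reading $\alpha$ from right to left, we therefore see links, then one terminal edge, then rungs, and
none of these is lower at both ends. This proves the first assertion. Note that the terminal edge $g$ of
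$\alpha$ is the only piece of $\alpha$ lying under none of the second arcs that cross $\alpha$.

Let $l_0$ be the largest right endpoint of an ascending arc, or $l_0 = i$ if there is none. The second arcs
passing over the point $l_0 + \frac12$ of the axis are exactly those that enclose $\alpha$. The same is
true of the points of $g$. Our semicircles are hyperbolic geodesics, so the hyperbolic geodesic $\gamma$
from a point of $g$ to $l_0 + \frac12$ stays under $\alpha$ and crosses no second arc. Any first arc
$\alpha'$ crossed by $\gamma$ is nested in $\alpha$. The second arcs over the crossing point enclose
$\alpha$, so they do not cross $\alpha'$. Hence $\gamma$ crosses $\alpha'$ in its terminal edge.
\end{proof}

By Lemma~\ref{edges}, the lower edge at every merge is a link. The heavy edges and links therefore form
$n$ disjoint directed paths, the {\em strands}, which cover all trivalent vertices. A strand begins at a
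$3$ of $u_S$ and ends at a split. The upper edge of this last vertex is {\em the terminal edge of the
strand}. Number the strands $\Sigma_1, \dots, \Sigma_n$ by their starting points from left to right, and
call $\Sigma_j$ {\em higher} than $\Sigma_k$ if $j > k$.

\begin{lemma}
\label{strands}
\leavevmode
\begin{enumerate}
\item Every rung and every terminal edge leads to the axis or to a strictly lower strand.
\item If an undirected cycle $Z$ of $W$ contains the terminal edge of the highest strand that it meets,
then $Z$ contains a second terminal edge.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose such an edge $g$ leads from $\Sigma_j$ to a merge $y$ on $\Sigma_k$. It is upper at $y$.
If $j = k$, then $g$ is a rung which starts below the strand and ends above it, contradicting planarity.
If $j \neq k$, the route to $y$ along $\Sigma_j$ and $g$ meets $\Sigma_k$ only at $y$, and arrives there
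from above. So it starts further to the right.

(2) Let $\Sigma$ be this strand and $g$ its terminal edge. A curve running from the axis just above
$\Sigma$ reaches the upper side of $g$, crossing only the upper edges at the merges of $\Sigma$. These come
from higher strands, so they are not in $Z$. Hence the lower side of $g$ is inside $Z$, and the curve of
Lemma~\ref{edges} must cross $Z$.
\end{proof}

Let $f$ be a coloring of $W$, and consider the edges colored $3$ by exactly one of $f$ and $f_0$. At a
trivalent vertex there are either none of these, or one incoming and one outgoing. They therefore form
disjoint directed paths, each joining a $3$ of $u_S$ to a $1$ or $2$ further left. We call these the
{\em paths of $f$}. Let $p$ be their number, and let $e$ be the number of terminal edges that they use.

\begin{lemma}
\label{degree}
We have $\delta(f) = p + e + \delta_{12}(f)$. The vector $w_S$ equals $u_S$ plus a combination of lower words.
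\end{lemma}

\begin{proof}
The $13$-curves and $23$-curves of $f_0$ all run from left to right, so
$\delta_{13}(f_0) = \delta_{23}(f_0) = 0$. For the next computation, redraw $W$ so that edges meet each other
at angles $2\pi/3$ and meet the axis at right angles. Measure counterclockwise turning in full turns. Then
$\delta_{ab}(f)$ is $n/2$ plus the total turning of the $ab$-curves.

For a set $F$ of edges, let $r(F)$ be the sum of their turnings from source to sink. Put
$F_a := f^{-1}(a)$. At each vertex the $13$-curve and the $23$-curve turn in opposite senses, so
\[
\delta_{13}(f) + \delta_{23}(f) = n + r(F_1) + r(F_2) - 2r(F_3) = n + r(W) - 3r(F_3).
\]
Subtract the same identity for $f_0$. We find that $\delta_{13}(f) + \delta_{23}(f)$ is the sum, over the
paths $P$ of $f$, of
\[
3 \, r(\text{heavy edges of } P) - 3 \, r(\text{light edges of } P)
= \tfrac32 + \tfrac12 \big( \#\{\text{right turns}\} - \#\{\text{left turns}\} \big).
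\]
The equality holds because $P$ has total turning $\frac12$ and turns by $\pm\frac16$ at each vertex.
The turn at a vertex is to the right exactly when the light edge of $P$ there is upper. Thus a link or
rung between two trivalent vertices contributes $0$ to the difference in parentheses, and a terminal edge
between two trivalent vertices contributes $2$. The last edge of $P$ contributes $-1$ if it is a rung and
$1$ if it is terminal. The displayed quantity is therefore one more than the number of terminal edges in
$P$, which proves the formula.

The paths move $3$s to the left, so each prefix of $\partial f$ has at least as many $3$s as the
corresponding prefix of $u_S$. The construction of $W$ is symmetric under reflecting the picture and
exchanging $1$ with $3$, so each prefix of $\partial f$ also has at most as many $1$s. Hence
$\partial f \leq u_S$. If equality holds, then $p = 0$, the $12$-curves are those of $f_0$, and $f = f_0$.
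Finally, $\delta(f_0) = 0$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}
\label{key}
If $f \neq f_0$ and every path of $f$ starts on $\Sigma_1$, $\Sigma_2$, or $\Sigma_3$, then $\delta(f) \geq 1$.
\end{lemma}

\begin{proof}
If $p = 0$, then $\delta(f)$ counts the first arcs along which $f$ differs from $f_0$, so it is positive.
Assume $p \geq 1$. Call a closed $12$-curve a {\em loop}, and let $L$ be the number of loops. By
Lemma~\ref{degree}, it suffices to prove
\begin{equation}
\label{goal}
L < p + e.
\end{equation}
The webs $W_S$ with $n \leq 2$ have no cycles, so assume $n \geq 3$.

An {\em entry} is a merge at which a path arrives from another strand. An {\em exit} is a split at which a
path leaves its strand. If there are $k$ entries, there are $p + k$ exits. By Lemma~\ref{strands}(1), the
paths stay on $\Sigma_1, \Sigma_2, \Sigma_3$, there is no entry on $\Sigma_3$, and there is at most one entry on
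$\Sigma_2$. We call the latter $\xi$ if it exists.

Put an arrow on each edge colored $1$ or $2$ by $f$. On links the arrow opposes the direction of the edge,
and on all other edges it agrees with that direction. Arrows never lead to a higher strand. Call a
trivalent vertex a {\em peak} if both of its arrows point away from it, and a {\em pit} if both point toward
it. At a vertex off the paths, the arrows are on the two light edges. At a vertex on a path, they are on the
heavy edge and on the light edge which the path does not use. It follows that
\begin{itemize}
\item the peaks are the entries, together with the last vertices of strands that lie on no path;
\item the pits are the exits which are not last vertices of strands.
\end{itemize}
No cycle has all its vertices on one strand, so the arrows do not run consistently around a loop.
Every loop therefore has the same positive number of peaks and pits.

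Group $\Sigma_1, \Sigma_2, \Sigma_3$ into {\em classes}, using the equivalence relation generated by being
joined by a rung. Any two trivalent vertices of a class are connected within that class without using
terminal edges. We make three claims about a loop $\Lambda$.

\smallskip
\noindent
{\bf Claim A.} {\em $\Lambda$ contains two exits, or an exit and $\xi$.}

We may assume that $\Lambda$ has only one pit and one peak. The peak then lies on the highest strand met by
$\Lambda$, which is not $\Sigma_1$. If the peak is an entry, it is $\xi$. Otherwise $\Lambda$ contains the
terminal edge of that strand, and by Lemma~\ref{strands}(2) it contains a second terminal edge. The tail of
the second one is the last vertex of a strand and is not a peak. So it is an exit different from the pit.

\smallskip
\noindent
{\bf Claim B.} {\em If $\Lambda$ meets a strand $\Sigma$ which is a class by itself, then $\Lambda$ contains an
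exit on $\Sigma$.}

All rungs of $\Sigma$ end on the axis, so none is in $\Lambda$. Follow the arrows from a vertex of $\Lambda$ on
$\Sigma$. Either we reach a pit on $\Sigma$, or we leave $\Sigma$ by its terminal edge. In the second case
$\Lambda$ contains the last vertex of $\Sigma$ but not its rung. That vertex then lies on a path, so it is an exit.

\smallskip
\noindent
{\bf Claim C.} {\em If $\Lambda$ meets only one class $K$, then $\Lambda$ contains $\xi$ and meets $\Sigma_1$.}

Suppose first that $\Lambda$ meets a strand higher than $\Sigma_3$. Choose a subpath $\Gamma$ of $\Lambda$ with
both ends in $K$ and with nonempty interior, all of whose interior vertices are on such strands. The arrows
at both ends of $\Gamma$ point outward, and its interior has no pit. So its interior has exactly one peak,
which is the last vertex of the highest strand met by $\Gamma$. The tail of any terminal edge of $\Gamma$ is
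a peak, so $\Gamma$ contains the terminal edge of that strand and no other. Joining the ends of $\Gamma$
within $K$ gives a cycle contradicting Lemma~\ref{strands}(2).

Hence the highest strand met by $\Lambda$ is $\Sigma_j$ with $j = 2$ or $j = 3$. Following arrows backward, we
find a peak of $\Lambda$ on $\Sigma_j$. Suppose that it is not an entry, so that $\Lambda$ contains the terminal
edge of $\Sigma_j$. If $j = 3$, joining the ends of this edge within $K$ contradicts Lemma~\ref{strands}(2).
If $j = 2$, the same lemma puts the terminal edge of $\Sigma_1$ in $\Lambda$, although that edge ends on the
axis. So the peak is $\xi$ and $j = 2$. As $\Lambda$ is not contained in $\Sigma_2$, it meets $\Sigma_1$.

\smallskip
We now prove \eqref{goal}, recalling that distinct loops are disjoint.

{\em Case 1: no path uses a rung between two strands.} Every entry is reached by a terminal edge, so
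$k \leq e$. Claim A gives $2L \leq (p + k) + k \leq p + 2e$, which implies \eqref{goal}.

In the remaining cases some path uses such a rung, so there are at most two classes.

{\em Case 2: there is one class.} Claim C gives $L \leq 1$, so it is enough to exclude $L = p = 1$. In that
event the only path $P$ and the only loop both contain $\xi$. The edges attached to the lower side of $P$
are rungs at splits and links at merges, so their arrows all point away from $P$. Follow the loop from
$\xi$ along the link at $\xi$. We pass below $P$, and the arrows never lead back to $P$. So we never reach
a pit, which is absurd.

{\em Case 3: there are two classes, a pair $K$ and a single strand $\Sigma$.} Deleting terminal edges cuts
the paths into $p + e$ pieces. No piece meets both classes, and some piece meets $K$. So there are at most
$p + e - 1$ exits on $\Sigma$. If every loop meets $\Sigma$, then \eqref{goal} follows from Claim B.

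Otherwise Claim C shows that $\xi$ exists and $\Sigma = \Sigma_3$. The path starting on $\Sigma_3$ must reach
$\xi$ by the terminal edge of $\Sigma_3$, so $e \geq 1$. The only exit on $\Sigma_3$ is then its last vertex,
and the $12$-curve through that vertex follows its rung to the axis. By Claim B, no loop meets $\Sigma_3$.
By Claim C, we have $L \leq 1 < p + e$.
\end{proof}

To return to Specht modules, we recall the web calculus \cite{Ku, KK, Ty}. The first two rules below can be
checked directly from \eqref{action} and \eqref{statesum}.
\begin{enumerate}
\item[(W1)] A circle in a web may be removed at the cost of a factor $t^2 + 1 + t^{-2}$, and a digon at the
cost of a factor $t + t^{-1}$. A square face may be replaced by the sum of its two smoothings.
\item[(W2)] We have $E_i w_W = w_{W'}$, where $W'$ is obtained by joining the edges at $i$ and $i+1$ to a new
source, and joining this source and the points $i$ and $i+1$ to a new sink.
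\item[(W3)] The map $S \mapsto W_S$ is a bijection from $\SYT(n,n,n)$ to the webs of order $n$ without
circles, digons, or square faces.
\end{enumerate}
In particular, for $S \in \SYT(n,n,n)$,
\begin{equation}
\label{skein}
E_i w_S = \sum_Q \gamma_Q \, w_Q \qquad \text{with bar-invariant } \gamma_Q \in \NN[t^{\pm 1}].
\end{equation}

\begin{lemma}
\label{triangular}
Let $\lambda$ have at most three rows and let $S \in \SYT(\lambda)$. Then
\[
w_S = c_S + \sum_{R < S} d_{SR} \, c_R
\]
with bar-invariant $d_{SR} = d_{\hat S \hat R} \in \ZZ[q^{\pm 1}]$. If the third rows of $R$ and $S$ differ at
most in their first three entries, then $d_{SR} = 0$.
\end{lemma}

\begin{proof}
First let $\lambda = (n,n,n)$. The $w_S$ are independent by Lemma~\ref{degree} and span a submodule by
\eqref{skein}. The web $W_{T_0}$ consists of $n$ tripods, so $w_{T_0} = v_{T_0}$. Thus this submodule contains
$S^{\lambda}$ and has the same rank. Since $S^{\lambda}$ is spanned by part of the basis $\{c_u\}$ of
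$M^{\lambda}$, the two are equal. The involution which inverts $q$ and fixes every $w_S$ commutes with the
$E_i$ by \eqref{skein}, and it fixes the generator $v_{T_0} = c_{T_0}$. So it is the bar involution.
Together with Lemma~\ref{degree}, this gives the expansion.

For general $\lambda$, the words ending in $z$ form an interval. Let $u \leq u_{\hat S}$. If $u$ does not end in
$z$, neither does any word below it, and $\pi(\overline u) = \pi(u) = 0$. If $u$ ends in $z$, then
$u = H(u_{\min} z)$ for some $H \in \HH_m$, and
$\pi(\overline u) = \overline H u_{\min} = \overline{\pi(u)}$. So $\pi$ commutes with the bar involutions on
the span of these words. Hence $\pi(c_{\hat R}) = c_R$ for $R \leq S$, while $\pi(c_Q) = 0$ for all other
$Q \leq \hat S$. Applying $\pi$ to the expansion of $w_{\hat S}$ gives that of $w_S$.

For the last assertion, fix $S$ and let $R$ be a maximal counterexample. The entries of the third row are
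monotone in dominance order, so $d_{SR'} = 0$ for $R < R' < S$. Therefore $d_{SR}$ is the coefficient of
$u_R$ in $w_S - c_S$. Every coloring of $W_{\hat S}$ with boundary word $u_{\hat R}$ satisfies the hypothesis of
Lemma~\ref{key}, so this coefficient lies in $q\ZZ[q]$. Being bar-invariant, it is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{web}(1)]
By Theorem~\ref{kl}, it is enough to show that all $d_{SR}$ vanish. If $\lambda_3 \leq 3$, this is
Lemma~\ref{triangular}. Since $d_{SR} = d_{\hat S \hat R}$, it remains to treat $\lambda = (n,n,n)$ with
$n = 4$ or $n = 5$.

Rotating webs, so that the first boundary point becomes the last, permutes the $w_S$. It defines a linear
automorphism $\rho$ of $S^{\lambda}$ of finite order. This map commutes with the bar involution, and
$\rho E_{i+1} = E_i \rho$ by (W1) and (W2).

It is known that $\rho$ also permutes the KL basis (see \cite[Ch.~28]{L} and \cite{KK}); we include an
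argument. The bilinear form for which the words are orthonormal makes every $E_i$ self-adjoint. Its
pullback by $\rho$ makes $E_2, \dots, E_{3n-1}$ self-adjoint, and these operators act absolutely irreducibly
over $\QQ(q)$ by the branching rule. So the two forms on $S^{\lambda}$ are proportional. Their ratio is both
a root of unity and a quotient of sums of squares in $\QQ(q)$, so it is $1$. The squares of the coefficients
of $\rho(c_S)$ therefore sum to an element of $1 + q\ZZ[q]$. Up to sign, $\rho(c_S)$ is then congruent to a
word modulo the $q\ZZ[q]$-span of all words, and by bar-invariance it is a KL basis vector up to sign.
A unitriangular matrix has only one nonzero generalized diagonal. Hence the signs are all positive and
$\rho$ permutes the labels of both bases in the same way. Thus $d_{\rho S, \rho R} = d_{SR}$.

Suppose $d_{SR} \neq 0$. The word of a tableau in $\SYT(n,n,n)$ ends in $23$ or $33$. If the words of all
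rotations of $R$ ended in $23$, then by (K1) the vector $c_R$ would be an eigenvector of every $E_i$,
contradicting irreducibility. After rotating, we may therefore assume that $u_R$ ends in $33$. Since
$R < S$, so does $u_S$. The third rows of $R$ and $S$ then differ at most in their first $n - 2 \leq 3$
entries, contradicting Lemma~\ref{triangular}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{web}(2)]
We first show that the bases differ. Let $S \in \SYT(\lambda)$ be any tableau whose word begins with
\[
1111 \; 2222 \; 11 \; 3333.
\]
The arcs of $\hat S$ with an endpoint in $[1,14]$ are the first arcs $(1,8), (2,7), (3,6), (4,5)$, the second
arcs $(5,14), (6,13), (7,12), (8,11)$, and two first arcs joining $9$ and $10$ to points beyond $14$. It follows
that for $1 \leq j \leq 4$ the strand $\Sigma_j$ starts at $10 + j$ and has trivalent vertices
\[
X^j_1, \; Y^j_1, \; X^j_2, \; \dots, \; Y^j_{6-j}, \; X^j_{7-j},
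\]
where $X$ denotes a split and $Y$ a merge. Its terminal edge ends at the point $5 - j$. The rung at $X^j_k$
ends at $Y^{j-1}_k$ if $j > 1$, and at the point $11 - k$ if $j = 1$. The rest of the web is attached only by
the upper edges at $Y^4_1$ and $Y^4_2$. Consider the disjoint paths
\begin{gather*}
14, \; X^4_1, \; Y^3_1, \; X^3_2, \; Y^3_2, \; X^3_3, \; Y^2_3, \; X^2_4, \; Y^2_4, \; X^2_5, \; Y^1_5, \; X^1_6, \; 5, \\
12, \; X^2_1, \; Y^2_1, \; X^2_2, \; Y^1_2, \; X^1_3, \; Y^1_3, \; X^1_4, \; 7.
\end{gather*}
They use no terminal edge. Give color $3$ to the light edges on these paths and to the heavy edges off
them. The remaining edges form disjoint curves, including the two hexagons
\[
X^3_1 \, Y^3_1 \, X^3_2 \, Y^2_2 \, X^2_2 \, Y^2_1
\qquad \text{and} \qquad
X^2_3 \, Y^2_3 \, X^2_4 \, Y^1_4 \, X^1_4 \, Y^1_3.
\]
Color these curves by $1$ and $2$ so that the closed ones run clockwise and the others run from left to
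right. By Lemma~\ref{degree}, the resulting coloring $f$ has $\delta(f) \leq 2 + 0 - 2 = 0$. The curves
arriving from the rest of the web at $Y^4_1$ and $Y^4_2$ end at $14$ and $1$ respectively. So $\partial f$
agrees with $u_{\hat S}$ beyond position $14$, and in particular ends in $z$. There is no cancellation in
\eqref{statesum}, so some word other than $u_S$ has a coefficient outside $q\ZZ[q]$ in $w_S$. Hence
$w_S \neq c_S$.

Now let $T \in \SYT(\lambda)$ be minimal with $w_T \neq c_T$. Then $T \neq T_0$, so there is an $i$ for which
$T' := s_i(T)$ is standard and $T' < T$. By Lemma~\ref{degree} and \eqref{action}, the vector
$E_i w_{\widehat{T'}}$ equals $u_{\hat T}$ plus lower words. So $w_{\hat T}$ has coefficient $1$ in its expansion
\eqref{skein}. Applying $\pi$ and using $w_{T'} = c_{T'}$, we see that both $w_T$ and $E_i c_{T'} - w_T$ are
combinations of words with coefficients in $\NN[t^{\pm 1}]$. Their sum has coefficients in $\ZZ[q]$ by (K1).
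So $w_T$ has coefficients in $\NN[t]$.

The vectors $c_u$ form a $\ZZ[q]$-basis of the $\ZZ[q]$-span of the words, and $c_u \equiv u$ modulo $q$.
Hence each $d_{TR}$ lies in $\ZZ[q]$ and has a nonnegative constant term. By bar-invariance the $d_{TR}$ are
nonnegative integers, and they are not all zero. The minimality of $T$ gives
\[
v_T = c_T + \sum_{R < T} a_{TR} \, c_R = w_T + \sum_{R < T} (a_{TR} - d_{TR}) \, w_R.
\]
By Theorem~\ref{kl}, each $a_{TR}$ here lies in $q\NN[q]$. So $b_{TR}$ has constant term $-d_{TR}$, which is
negative for some $R$.
\end{proof}

\end{document}
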